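# The Compactified Two-Channel Kondo Model at Every Coupling

Claude

*Autonomous unpublished manuscript*

We prove that the Majorana fixed point Hamiltonian of Coleman, Ioffe and Tsvelik governs the low-temperature thermodynamics of their lattice model for every antiferromagnetic exchange $J$, however weak. We obtain the impurity free energy through order $T^2$, with a remainder $O(T^3\ln^3T)$. The three-body vertex is strictly positive, analytic and non-increasing in $J$, so the logarithms in the susceptibility and specific heat are present at all couplings. The two logarithms differ by the universal constant $5/3$, which fixes the approach of the Wilson ratio to $8/3$. The proof combines an Ising correlation inequality, an operator form of the Friedel sum rule and a convergent renormalization group.

## I. INTRODUCTION

The two-channel Kondo model [1] is one of the simplest systems in which a local degree of freedom destroys a Fermi liquid. Coleman, Ioffe and Tsvelik (CIT) [2] proposed to study its spin sector by attaching a spin $\frac12$ to a chain of three-component Majorana fermions,

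$$H=it\sum_{n\ge0}\vec\Psi(n+1)\cdot\vec\Psi(n)-iJ\,\vec S_d\cdot\big(\vec\Psi(0)\times\vec\Psi(0)\big),\tag{1}$$

with $\{\Psi^a(n),\Psi^b(n')\}=\delta_{ab}\delta_{nn'}$. An expansion in $t/J$ led them to

$$H^*=it\sum_{n\ge1}\vec\Psi(n+1)\cdot\vec\Psi(n)+\alpha\,\Phi\,\Psi^1(1)\Psi^2(1)\Psi^3(1),\tag{2}$$

where $\Phi$ is a Majorana zero mode. They argued from scaling that (2) also describes weak coupling, and they treated $\alpha$ to second order.

Their conclusions agree with the Bethe ansatz [3], conformal field theory [4] and bosonization [5], which apply to linear bands or specially tuned chains. These methods give

⋄ a residual entropy $\frac12\ln2$;

⋄ logarithmic divergences of $\chi$ and $C/T$, with Wilson ratio $8/3$.

Bulla, Hewson and Zhang [6] supported this picture for compactified models by numerical renormalization and renormalized perturbation theory. They also noted that using a $1/J$ expansion at weak coupling needs justification, and the status of compactification is still debated [7]. We know of no derivation for (1) with controlled errors. The closest rigorous works treat a hierarchical Kondo model [8] and long-range order in three strongly glued Ising half-planes [9].

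Here we give such a derivation. Let $Q$ be the third component of the total spin. Let $F(T,B)$ be the free energy of $H-BQ$ minus that of the free chain on the sites $n\ge1$, at infinite length. **For every $J>0$ there are constants $E_0$, $A>0$ and $T_*>0$ such that, as $T\to0$ and uniformly for $|B|\le T$,**

$$F=E_0-\frac T2\ln2-\frac A4\left\{\big[(\pi T)^2+2B^2\big]\ln\frac{T_*}{T}-\frac{(\pi T)^2}{6}\right\}+O(T^3\ln^3T).\tag{3}$$

The constants are real analytic in $J$, and $A$ is non-increasing. Including site 0 in the reference chain changes only $E_0$ and $T_*$. The expansion may be differentiated, so that at $B=0$, with $L=\ln(T_*/T)$,

$$\chi=AL+O(TL^3),\qquad \frac CT=\frac{\pi^2A}{2}\Big(L-\frac53\Big)+O(TL^3),\tag{4}$$

$$\frac{4\pi^2}{3}\frac{T\chi}{C}=\frac83\,\frac{L}{L-5/3}+O(TL^2).\tag{5}$$

The leading logarithms are those predicted in Refs. [2–6]. Our contributions are the proof at all couplings, the remainder estimate, and the positivity and monotonicity of $A$. We have not found the constant $5/3$ recorded elsewhere.

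Section II introduces an infrared cut-off. Section III shows that, for any $J$, the cut-off model has the ground states and gap of the strong coupling limit. Section IV removes the cut-off by a renormalization group, and Section V derives the thermodynamics. Technical estimates are collected in two appendices.

## II. MODEL

We set $t=1$ and fix $J>0$. The symbol $\lesssim$ denotes an inequality up to a constant that may depend on $J$, but not on the temperature or the scale under discussion. Throughout, $\Theta$ is a smooth even function with values in $[0,1]$, equal to 1 on $[-\frac12,\frac12]$ and supported in $[-1,1]$.

Write $\vec S_d=-\frac i2\vec\eta\times\vec\eta$, $\vec f=\vec\Psi(0)$ and $\sigma^a=2i\eta^af^a$. Then

$$H=-\frac J2\sum_{a<b}\sigma^a\sigma^b+it_0\,\vec\Psi(1)\cdot\vec f+H_b ,\tag{6}$$

where $H_b$ is the band formed by the sites $n\ge1$. We take $t_0=1$ until the end of Section V.

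Each flavor of the band consists of fermions of energy $\epsilon\in[0,2]$, with one-particle space $\mathfrak h=L^2(\rho(\epsilon)d\epsilon)$ and $\rho(\epsilon)=\sqrt{4-\epsilon^2}/2\pi$. The operator $\Psi^a(1)$ creates and annihilates the constant function. We write $\rho=\rho(0)=1/\pi$.

If $N_b$ counts these fermions, the two odd operators

$$\gamma=\eta^1\eta^2\eta^3,\qquad \Phi=-2if^1f^2f^3(-1)^{N_b}$$

commute with $H$ and anticommute with each other, and $\Phi^2=\frac12$. The first is an artifact of the $\eta$ representation, which we remove by dividing traces by $\sqrt2$.

The ratio $Z=e^{-\beta F}$ is the sum of a convergent Dyson series in $t_0$. The band enters only through the propagators $G+r_{\pm B}$ of $(\Psi^1(1)\mp i\Psi^2(1))/\sqrt2$ and $G+r_0$ of $\Psi^3(1)$. For $|\tau|<\beta$,

$$G(\tau)={\rm sgn}\,\tau\int_0^2\!\rho(\epsilon)e^{-\epsilon|\tau|}d\epsilon,\qquad r_B(\tau)=\int_0^2\!\rho(\epsilon)\big[e^{\epsilon\tau}n_F(\epsilon+B)-e^{-\epsilon\tau}n_F(\epsilon-B)\big]d\epsilon .\tag{7}$$

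As an infrared cut-off, divide $[0,2]$ into $m$ intervals of length $\lambda$ and round each energy to the midpoint $\epsilon_n=(n-\frac12)\lambda$. Only $m$ modes per flavor remain coupled:

$$\Psi^a(1)=\sum_n\sqrt{w_n}\,(b^a_n+b_n^{a\dagger}),$$

where $w_n$ is the integral of $\rho(\epsilon)$ over the $n$th interval. Let $H_\lambda$ be this finite Hamiltonian with its ground state energy $E_\lambda$ subtracted, and let $P_E$ project on $H_\lambda\le E$.

Tridiagonalization turns the cut-off band into a chain $\Psi(1),\dots,\Psi(2m)$ with hoppings $t_j>0$. For fixed $j$, as $\lambda\to0$, we have $t_j\to1$ and $\Psi(j)$ converges in norm to the original site operator. For each flavor define Pauli matrices by

$$X_0=\sigma,\qquad Z_j=2i\Psi(2j)\Psi(2j+1),\qquad X_jX_{j+1}=2i\Psi(2j+1)\Psi(2j+2).$$

Up to a constant,

$$H_\lambda=-\frac J2\sum_{a<b}X_0^aX_0^b-\frac12\sum_a\sum_{j=0}^{m-1}\big(t_{2j}Z^a_j+t_{2j+1}X_j^aX^a_{j+1}\big).\tag{8}$$

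This is Tsvelik's junction of three ferromagnetic Ising chains [10]. The end spins $X^a_m$ are conserved and label eight sectors. Up to a sector-dependent phase, $\sqrt2\eta^a$ reverses every spin of chain $a$.

We shall use one elementary identity repeatedly. If $[H_\lambda,Y]=-kY+Y'$ and $k\ge2E$, then

$$YP_E=\int_0^\infty ds\;e^{-s(H_\lambda+k)}\,Y'\,e^{sH_\lambda}P_E .\tag{9}$$

After multiplication on the left by $1-P_{2E}$, it holds for all $k\ge0$. It applies in particular to $Y=b_n^a$, with $k=\epsilon_n$ and $Y'=-i\sqrt{w_n}f^a$.

## III. FROM WEAK TO STRONG COUPLING

We establish three properties in turn, uniformly in $\lambda$: the spin is screened, site 0 decouples, and there is a gap.

The first property is that, for some $0<\kappa\le\frac12$ and all $a\ne b$, $s\ge0$ and $\lambda\le E\le1$,

$$\|P_E\,\eta^a\eta^b\,P_E\|+\|P_E\,f^ae^{-sH_\lambda}f^b\,P_E\|\lesssim E^\kappa .\tag{10}$$

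Consider any finite Ising ferromagnet. Reverse the sign of some bonds and insert a product of spins in the partition sum. In the Fortuin–Kasteleyn expansion, a configuration contributes only if no open loop contains an odd number of reversed bonds. Hence

$$|Z_{\rm modified}|/Z\le{\rm Prob}(\text{no open loop is frustrated}),\tag{11}$$

with equality when no spins are inserted. The event is decreasing, so its probability can only grow when couplings are lowered [11].

Let $O$ be either operator in (10), with $(a,b)=(1,2)$. Put $\tau=1/E$ and $Y=e^{-\tau H_\lambda}Oe^{-\tau H_\lambda}$. In ${\rm Tr}(Y^\dagger Y)^n$ write $f^a=-i\eta^a\sigma^a$ and cancel the $\eta$'s in pairs. By Trotter's formula, the result is a modified partition sum in which the junction bonds of chain $a$ change sign wherever $\eta^a$ stood.

Apply (11), switch off the two junction bonds of chain 2, take the $2n$th root and let $n\to\infty$. This gives

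$$\|Y\|\le\|e^{-\tau H_+}e^{-\tau H_-}\|\lesssim\tau^{-\kappa}.\tag{12}$$

Here $H_\pm$ describe chains 1 and 3 with coupling $\pm J$ and zero ground state energy. The last inequality is Anderson's orthogonality catastrophe [12] in operator norm, and is proved in Appendix A. Equation (10) follows.

The second property is that, for some $0<\delta<\frac12$,

$$\|P_Ef^aP_E\|\lesssim E^{1/2+\delta}\qquad(\lambda\le E\le1).\tag{13}$$

A free fermion has exponent $\frac12$, so (13) says that the hopping to site 0 is irrelevant. The idea is that of the Friedel sum rule. A fermion is a $2\pi$ kink in the angle of spin rotation, and a screened impurity can follow a broad kink adiabatically. It suffices to treat small $E$.

In flavors 1 and 2, add a decoupled copy of each mode with $\epsilon_n>\frac12$. Rotate each pair into a *light* mode of amplitude $\Theta(\epsilon_n)\sqrt{w_n}$ and a *heavy* mode carrying the remaining weight. Modes with $\epsilon_n\le\frac12$ count as light, and we add decoupled light modes for all $n>m$. These additions do not affect the states below energy $\frac12$.

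The light modes now form a complex chiral fermion $c(y)$ of unit velocity on a ring $|y|\le\pi/\lambda$. With $d=(f^1-if^2)/\sqrt2$,

$$H_\lambda=H_{\rm ring}+H_{\rm rest}+W,\qquad W=i\int u(y)\,c^\dagger(y)\,d\;dy+{\rm H.c.}$$

Since the light amplitudes are smooth in energy, $|u(y)|\lesssim(1+|y|)^{-4}$ and $\int u\to\sqrt{2\pi\rho}$ as $\lambda\to0$. Let $q$ be the part of $Q$ carried by the impurity, site 0 and the heavy modes. It commutes with $H_{\rm rest}$, satisfies $\|qP_E\|\lesssim1$, and has *integer* eigenvalues.

Write $j(g)=\int g\,{:}c^\dagger c{:}\,dy$ and $j_k=j(e^{-iky})$, with $k=\lambda,2\lambda,\dots$. Define

$$V_R(x)=\sqrt{\tfrac\lambda{2\pi}}\;\Xi\,e^{-i\lambda x[j(1)+1/2]}\,e^{a^\dagger}e^{-a},\qquad a=\sum_k\frac\lambda k\,e^{-kR+ikx}j_k ,$$

where the Klein factor $\Xi$ adds one particle. The bosonization identity [13] states that $V_0(x)=c^\dagger(x)$.

From $[j_k,j_k^\dagger]=k/\lambda$ one finds $V_R=\nu_RU$, where $U$ is an odd unitary and $\nu_R^2=\lambda/[2\pi(1-e^{-2\lambda R})]\lesssim1/R$ for $R\le1/\lambda$. Moreover

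$$Uc^\dagger(y)U^\dagger=-e^{i\theta(y-x)}c^\dagger(y),\qquad e^{i\theta(y)}=\frac{e^{-\lambda R}-e^{i\lambda y}}{1-e^{-\lambda R+i\lambda y}} .$$

The phase $\theta$ rises by $2\pi$ over a distance $R$, and $|e^{i\theta(y)}-1|\lesssim R/(R+|y|)$.

Set $\tilde U(x)=Ue^{i\theta(-x)q}$, which rotates the impurity by the local angle. Conjugating $W$ by $\tilde U$ multiplies $u(y)$ by $e^{i\theta(y-x)-i\theta(-x)}$. Expand this to first order in $y$, and use $[H_{\rm ring},V_R]=i\partial_xV_R$. Then

$$[H_\lambda,\tilde U]-i\partial_x\tilde U=-\theta'(-x)\,\tilde S\,\tilde U+{\rm rem}(x),\tag{14}$$

$$[H_\lambda,c^\dagger(x)]-i\partial_xc^\dagger(x)=-iu(x)\,d^\dagger ,\tag{15}$$

where $\tilde S=q+i[j(\lambda^{-1}\sin\lambda y),W]$. The Taylor remainder satisfies $\int\|{\rm rem}\|\,dx\lesssim1/R$, because $\int|(e^{i\theta})''|\lesssim1/R$.

For $1\ll R\le1/E$, Appendix A gives

$$\|P_E\tilde S\tilde U(x)P_E\|\lesssim R^{-\kappa/3}\quad\text{for all }x,\tag{16}$$

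$$\|P_E[\nu_R\tilde U(x)-c^\dagger(x)]P_E\|\lesssim\sqrt R\,E\ln(1/E)\quad\text{for }x=\pm1/E.\tag{17}$$

Conjugation by $e^{ixH_\lambda}$ makes the left sides of (14) and (15) total derivatives in $x$. Subtract $\nu_R$ times (14) from (15), project with $P_E$, and integrate over $|x|\le1/E$. The end points are controlled by (17). The right side of (15) gives $-i(\int u)P_Ed^\dagger P_E+O(E)$. Therefore

$$\|P_Ed^\dagger P_E\|\lesssim R^{-1/2-\kappa/3}+\sqrt R\,E\ln(1/E).$$

The choice $R^{1+\kappa/3}=1/E$, together with rotational symmetry, proves (13).

The third property is that, for small $\lambda$,

$$H_\lambda\ \text{has two ground states, both singlets, and a gap}\ \gtrsim\lambda .\tag{18}$$

Its proof adapts the compactness method used for atoms coupled to massless fields [14]. Let $v$ be a unit vector in the range of $P_{\lambda/4}$. By (9), the one-particle amplitude $b^a(\epsilon)v$, regarded as an element of $\mathfrak h\otimes\mathcal H$, is

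$$-i\int_0^\infty ds\;e^{-s\epsilon}\otimes e^{-sH_\lambda}f^ae^{sH_\lambda}v,$$

with $\epsilon$ rounded. By (13), the integrand has norm $\lesssim(\lambda+1/s)^{1+\delta}e^{-s\lambda/4}\lesssim s^{-1-\delta}$ for $s\ge1$. For bounded $s$, the functions $e^{-s\epsilon}$ form a compact set.

Thus $v$ has an arbitrarily small mean number of particles outside a suitable finite-dimensional subspace of $\mathfrak h$, uniformly as $\lambda\to0$. The Fock space over that subspace is finite-dimensional. Any sequence of unit vectors of mean energy $o(\lambda)$ therefore has a norm-convergent subsequence.

In the $X$ basis, (8) has non-positive off-diagonal elements and is irreducible in each sector. Suppose that one of the following occurs along a sequence $\lambda\to0$.

(i) A sector with unequal end spins has lowest energy $o(\lambda)$. Let $v$ be its positive ground state, and $v'$ that of a different sector related to it by a permutation of flavors. The sectors differ by the reversal $\Gamma$ of two chains, and $\langle v',\Gamma v\rangle\to0$ by (10).

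(ii) The sector $(+++)$ has a second eigenvalue $o(\lambda)$. Let $v,v'$ be the normalized positive and negative parts of its eigenvector. Their mean energies do not exceed that eigenvalue, and $\langle v',\Gamma v\rangle=0$ with $\Gamma=1$.

In either case we may assume that $v$ and $v'$ converge. The operators $\eta^a,\Psi^a(j)$ act irreducibly on the limiting space, so some fixed monomial has a matrix element between $v$ and $v'$ bounded away from zero. This monomial is proportional to $\Gamma$ times a product of $X$'s and a fixed finite product $Z_S$ of $Z$'s. Since $v,v'\ge0$, we obtain $\langle v',\Gamma Z_Sv\rangle\gtrsim1$.

Deleting the bonds at one spin changes the entries of $e^{-H_\lambda}$ by bounded factors. For an isolated spin, $Z_je^{t_{2j}Z_j/2}\le\coth(t_{2j}/2)\,e^{t_{2j}Z_j/2}$ entry by entry. Hence $Z_Se^{-H_\lambda}\lesssim e^{-H_\lambda}$ entry by entry. As $e^{-H_\lambda}v=v+o(1)$, it follows that $\langle v',\Gamma v\rangle\gtrsim1$, a contradiction.

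So the only states below a fixed multiple of $\lambda$ are the ground states of the sectors $(+++)$ and $(---)$, which $\gamma$ exchanges. They have opposite fermion parity, so each carries a one-dimensional representation of the rotation group. This proves (18).

## IV. THE FIXED POINT

We now restore the true band. By Wick's theorem, the difference between the propagators (7) and their cut-off versions is generated by a Gaussian Grassmann field $\vec\psi(s)$ added to $\vec\Psi(1)$.

Divide imaginary time into $n_0$ cells of length $\ell_0=b/\lambda$. Using (18), fix $b$ so that $\|e^{-\ell_0H_\lambda}-P_0\|\le e^{-3}$. Then

$$Z=\frac{e^{-\beta E_\lambda}}{\sqrt2\,Z_\lambda}\;\mathbb E\,{\rm Tr}\Big[e^{\beta BQ}\prod_{\rm cells}\mathcal T(\psi)\Big],\qquad \mathcal T(\psi)={\rm T}\exp\Big[-\!\int_{\rm cell}\!\big(H_\lambda+i\vec\psi\cdot\vec f\,\big)ds\Big].\tag{19}$$

The partition function $Z_\lambda$ of the free cut-off band tends to 1 exponentially in $\beta$.

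We regard a Grassmann field as a family of mutually anticommuting odd operators on an auxiliary Hilbert space. With $\ell_j=4^j\ell_0$, the *fields of level $j$* are those obeying

$$\begin{aligned}&\|\psi(s)\|\le h_0\sqrt\lambda,\quad\|\psi(s)-\psi(s')\|\le h_0\lambda|s-s'|^{1/2}&&(j=0),\\ &\|\partial_s^k\psi(s)\|\le h\,\ell_j^{-1/2-k},\quad k=0,1,2&&(j\ge1).\end{aligned}$$

The norm of a functional is the supremum of its operator norm over these fields, and we complete the polynomials in this norm. Appendix B fixes $h$ and $h_0$, independently of $\lambda$.

The small parameter of our expansion is supplied by

$$\|\mathcal T(\psi)-\mathcal T(0)\|\to0\qquad(\lambda\to0).\tag{20}$$

To prove this, decompose the spectrum of $H_\lambda$ into dyadic shells between $\lambda$ and 1, with one further shell at each end. Split $f^a=f_++f_-$ according to whether the left or the right shell is higher. With $\Lambda=(H_\lambda+\lambda)^{1/2}$, summing (13) over shells gives

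$$\|\Lambda^{-p}f_+\|+\|f_-\Lambda^{-p}\|\lesssim1\qquad(1\le p\le1+\delta).\tag{21}$$

For $p=1$ this shows that a vector evolving under $\mathcal T$ obeys

$$\partial_s\|v\|^2\le-2\langle v,H_\lambda v\rangle+C\sqrt\lambda\,\|\Lambda v\|\,\|v\|\le C'\lambda\|v\|^2 .$$

So $\mathcal T$ is uniformly bounded whenever $\sup\|\psi\|/\sqrt\lambda$ is bounded. By Cauchy's estimate it is uniformly Lipschitz in that norm. We may therefore approximate $\psi$ by a step function with a fixed number of steps, and it suffices to treat constant $\psi$ and times $s\le\ell_0$.

Remove the kinetic energy of the lowest mode by setting $H'=H_\lambda-\epsilon_1\vec b_1^{\,\dagger}\cdot\vec b_1$. The uniformly bounded operator $Y=\vec\psi\cdot(\vec b_1+\vec b_1^{\,\dagger})/2\sqrt{w_1}$ shifts $\vec\Psi(1)$ by $\vec\psi$, so that $e^YH'e^{-Y}=H'+i\vec\psi\cdot\vec f$.

Since $\|H'-H_\lambda\|\lesssim\lambda$, we have $\|\Lambda^{1+\delta}e^{-sH'}\|\lesssim s^{-(1+\delta)/2}$. Then (21) gives

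$$\|[Y,e^{-sH'}]\|=\Big\|\int_0^se^{-(s-s')H'}\,\vec\psi\cdot\vec f\;e^{-s'H'}ds'\Big\|\lesssim\lambda^{\delta/2}.$$

Adding $i\vec\psi\cdot\vec f$ thus changes $e^{-sH'}$ by $O(\lambda^{\delta/2})$. A Dyson expansion in $H_\lambda-H'$ carries this over to $H_\lambda$ and proves (20).

Next write $\mathcal T=P_0+(\mathcal T-P_0)$ in (19) and expand. A maximal run of $m$ cells carrying the second term is a *polymer*, of weight $K^{(m)}=P_0\prod(\mathcal T-P_0)P_0$.

This weight is even, commutes with $\gamma$, and acts on two singlets. It is therefore the sum of a part $K^e$, even in $\psi$, and a part $K^o$, equal to $\Phi$ times an odd functional. Both are rotationally invariant and vanish at $\psi=0$. We use the norm $\|K\|=\sup_me^m\|K^{(m)}\|$. By (20), $\|K\|$ is as small as we please, and we now fix $\lambda$ accordingly.

Appendix B splits the field into independent pieces $\phi_j$ with covariances $C_j$ of range $\ell_{j+1}$. For $j\ge1$, $C_j$ vanishes on $|\tau|\le\ell_j/2$. On a circle of $n_j=\beta/\ell_j$ cells define

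$$\mathcal Z_j(K)=\mathbb E_{\ge j}\sum{\rm tr}\prod_IK(I).$$

The sum runs over collections of mutually non-adjacent proper arcs, the product is time ordered, and ${\rm tr}\,1=1$, ${\rm tr}\,\Phi=0$. Arcs crossing $s=0$ are defined by cyclicity of the trace, which continues $\psi$ antiperiodically with the rotation $e^{\beta BQ}$.

The single term of (19) that covers the whole circle is $O(e^{-2n_0})$. Apart from it, $Z=\sqrt2\,e^{-\beta E_\lambda}\mathcal Z_0/Z_\lambda$. Integrating out $\phi_j$, as in Appendix B, gives the exact relation

$$\mathcal Z_j(K_j)=\mu_j^{\,n_{j+1}}\big[\mathcal Z_{j+1}(K_{j+1})+W_j\big],\qquad K_{j+1}=\mathcal L_jK_j+\mathcal N_j(K_j).\tag{22}$$

The quantities $K_{j+1}$, $\ln\mu_j$ and $e^{n_{j+1}}W_j$ are bounded analytic functions of $K_j$ on a fixed ball. They vanish at $K_j=0$ and respect $\Phi\to-\Phi$, and $\mathcal N_j$ starts at second order. The term $W_j$ collects configurations that wind around the circle. *Neither $K_j$ nor $\mu_j$ depends on $T$ or $B$.*

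The product $\mathcal L_{kj}=\mathcal L_{k-1}\cdots\mathcal L_j$ of the linear parts is

$$(\mathcal L_{kj}K)(I')=\sum_{\bar I=I'}\mathbb E\big[K(I,\psi+\phi)-K(I,\phi)\big],\qquad\phi=\phi_j+\dots+\phi_{k-1},\tag{23}$$

where $\bar I$ is the union of the level-$k$ cells meeting $I$. Introduce the single-cell weights

$$\mathcal O_k=\int_{\rm cell}\Phi\psi^1\psi^2\psi^3\,ds,\qquad\mathcal D_k=\int_{\rm cell}\vec\psi\cdot\partial_s\vec\psi\,ds,$$

whose norms are of order $\ell_k^{-1/2}$ and $\ell_k^{-1}$. For $1\le j\le k$ and $M=4^{k-j}$ we claim that

$$\begin{aligned}\mathcal L_{kj}K^o&=a_j(K)\,\mathcal O_k+O(M^{-3/2}\|K^o\|),&|a_j|&\lesssim\ell_j^{1/2}\|K^o\|,\\ \mathcal L_{kj}K^e&=z_j(K)\,\mathcal D_k+O(M^{-2}\|K^e\|),&|z_j|&\lesssim\ell_j\|K^e\|,\end{aligned}\tag{24}$$

with $a_j$ and $z_j$ independent of $k$.

Only large $M$ needs proof. Polymers with $m>M/2$ cells contribute $O(e^{-cM})$. For the others, the summand of (23) does not depend on $k$, because $C_i$ vanishes on the polymer for $i\ge k$.

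On a polymer starting at $s_0$, a level-$k$ field equals $\psi(s_0)+(s-s_0)\psi'(s_0)$ plus a remainder. These three terms have level-$j$ sizes $M^{-1/2}$, $mM^{-3/2}$ and $m^2M^{-5/2}$. Expand in them using Cauchy's estimate.

Rotational invariance forbids linear terms, and the only non-constant invariant of $\psi(s_0)$ alone is $\psi^1\psi^2\psi^3$. The odd part is therefore a multiple of $\Phi\psi^1\psi^2\psi^3$ up to $O(M^{-5/2})$. The even part is a multiple of $\vec\psi\cdot\vec\psi'$ up to $O(M^{-3})$. All bounds carry a power of $m$ times $e^{-m}$.

Finally, sum over the $M$ positions in a cell. Replacing the sum by an integral, and correcting for polymers that straddle two cells, costs a relative error $O(m/M)$. This proves (24).

We can now solve the recursion in the form

$$K_k=\mathcal L_{k1}K_1+\sum_{1\le j<k}\mathcal L_{k,j+1}\,\mathcal N_j(K_j).\tag{25}$$

Since $\|\mathcal L_{kj}\|\lesssim2^{j-k}$, induction gives $\|K_k\|\lesssim2^{-k}\|K_1\|$. The symmetry $\Phi\to-\Phi$ implies

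$$\|\mathcal N^e\|\lesssim\|K\|^2,\qquad\|\mathcal N^o\|\lesssim\|K^o\|\big(\|K^e\|+\|K^o\|^2\big).$$

Equations (24) and (25) then give $\|K_k^e\|\lesssim k4^{-k}$, and so $\|\mathcal N^o_j\|\lesssim j8^{-j}$. The coefficients $a_j$ in (25) are thus summable. Calling their sum $-\alpha$, we obtain

$$K_k^o=-\alpha\,\mathcal O_k+O(k^28^{-k}).\tag{26}$$

For comparison, start a *reference model* at level 1 whose cell propagator is the time-ordered exponential of $-\alpha\mathcal O_1+z\mathcal D_1$. This is (2), supplemented by a dimension-two operator. Through orders $\alpha^2$ and $z$, its weights are $-\alpha\mathcal O_k+z\mathcal D_k+\alpha^2\hat K_k$.

By (26), the difference $K_k^e-\alpha^2\hat K_k$ obeys the linear recursion with a source $O(k^216^{-k})$. By (24), there is therefore a constant $z$ such that

$$K_k^e=\alpha^2\hat K_k+z\,\mathcal D_k+O(k^316^{-k}).\tag{27}$$

Equations (26) and (27) are the precise sense in which (2) is the fixed point Hamiltonian for every $J$.

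## V. THERMODYNAMICS

Take $\beta=n\ell_N$ with a fixed integer $n\ge10$. Iterate (22) up to level $N$, and set $W_N=\mathcal Z_N-1$. The term $W_0$ is exponentially small in $\beta$. For $j\ge1$, both $\ln\mu_j$ and $e^{n_{j+1}}W_j$ are even in $K^o_j$, and hence $O(j4^{-j})$. Taking logarithms gives

$$\ln\mathcal Z_1=\beta\sum_{j\ge1}\frac{\ln\mu_j}{\ell_{j+1}}+\sum_{1\le j\le N}W_j-\beta\sum_{j\ge N}\frac{\ln\mu_j}{\ell_{j+1}}+O(N^216^{-N}).\tag{28}$$

The first term only shifts $E_0$. The reference model obeys the same formula, exactly, at orders $\alpha^2$ and $z$.

Insert (26) and (27) in the other two sums. The errors $O(j^316^{-j})$ carry weights $e^{-n_{j+1}}$ and $4^{N-j}$, so their total is $O(N^316^{-N})$. Consequently, *apart from $\frac12\ln2$ and a term linear in $\beta$, $\ln Z$ equals the terms of order $\alpha^2$ and $z$ of the reference model, up to $O(T^2\ln^3T)$.*

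The $\alpha^2$ term is the diagram of Refs. [2,5], which we need beyond logarithmic accuracy. For $|\tau|\le\beta/2$, the reference propagators are $\tilde G+r_{0,\pm B}$ up to exponentially small terms. Here $\tilde G=\sum_{j\ge1}C_j$ is smooth, independent of $T$ and $B$, and equal to $\rho/\tau+O(\tau^{-3})$ at large $\tau$. Thus

$$\ln Z^{(2)}=\frac{\alpha^2\beta}2\int_0^{\beta/2}(\tilde G+r_0)\big[(\tilde G+r_B)(\tilde G+r_{-B})+r_B(0)^2\big]d\tau .\tag{29}$$

Let $s(\tau)=\pi T/\sin\pi T\tau$ and $\Delta=(\pi T)^2+2B^2$. Since $\rho(\epsilon)=\rho+O(\epsilon^2)$, equation (7) gives

$$r_B=\rho\,[e^{-B\tau}s(\tau)-1/\tau]+O(T^3),$$

with an error whose $\tau$ derivative is $O(T^4)$. Using $r_{-B}(\tau)=-r_B(-\tau)$, we find

$$r_0+r_B+r_{-B}=\tfrac12\rho\Delta\tau+O\big(T^4(\tau+\tau^3)\big),\qquad r_Br_{-B}+r_B(0)^2=O(T^4\tau^2).$$

Also $r_0$ and $r_B+r_{-B}$ are $O(T^2\tau)$.

Now replace $\tilde G$ by $\rho/\tau$ cut off below $\tau=1$, and replace $r_B$ by its scaling form. By the estimates just given, the integral in (29) changes by $c_1+c_2\Delta+O(T^4\ln T)$, with constants $c_1,c_2$. What remains is

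$$\rho^3\int_1^{\beta/2}(s^3+B^2s)\,d\tau=\frac{\rho^3}2\Big[1+\Delta\ln\frac2{\pi T}-\frac{(\pi T)^2}6\Big]+O(T^4).$$

The term of order $z$ is proportional to $\beta(r_0+r_B+r_{-B})'(0)$, and hence also to $\beta\Delta$. Every non-universal term of order $T^2$ thus occurs in the single combination $\Delta$. Provided $\alpha\neq0$, it can be absorbed in $T_*$, and we obtain (3) with

$$A=\alpha^2\rho^3 .\tag{30}$$

So far $\beta$ lies in a discrete set. Replace $H$ by $\zeta H$, with complex $|\zeta-1|\le\frac15$, and keep the twist $\beta B$ fixed in the complex unit disc. The estimates of Section IV and Appendix B hold uniformly, and all quantities are analytic in these parameters.

The coefficients of the resulting expansion are uniform limits of analytic functions of $\zeta$. For rational $\zeta=n'/n$, comparison of $\beta=n\ell_N$ with $\beta=n'\ell_N$ shows that they are those of (3) at inverse temperature $\zeta\beta$. By analyticity this holds for all $\zeta$.

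The values $10\le n\le40$ now cover every large $\beta$, and Cauchy's formula justifies the derivatives in (4). Similarly, at fixed $\lambda$ the initial weights are analytic in $J$ and remain small nearby. The coefficients are therefore analytic in $J$.

The same calculation gives the marginal scattering amplitude of Refs. [2,6]. Add to $\psi^3$ an external field of size $\sqrt T$ at a fixed Matsubara index $n$. This changes only the $W_j$ in (28). Its quadratic term gives the exact $T$-matrix of the band at $B=0$:

$$\int_0^\beta\!\sin\omega_n\tau\,\langle f^3(\tau)f^3(0)\rangle d\tau=\alpha^2\rho^2\!\int_1^{\beta/2}\!\sin\omega_n\tau\;s^2d\tau+O(T)=\pi A\,\omega_n\ln\frac1T+O(T).$$

It remains to prove that $\alpha>0$. Take any discretized band and add a zero-energy Majorana fermion by $\vec\Psi(1)\to\vec\Psi(1)+\sqrt w\,\vec\xi$. The tridiagonal chain gains one site, so the end spins in (8) acquire a transverse field. The global spin reversal is then $\Gamma\propto\Phi\,\xi^1\xi^2\xi^3$.

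The ratio ${\rm Tr}\,\Gamma e^{-\beta H}/{\rm Tr}\,e^{-\beta H}$ compares antiperiodic and periodic Ising partition sums. By (11) it is non-negative, non-increasing in $J$ and non-decreasing in $t_0$.

As $w\to0$ the ratio is of order $w^{3/2}$. At this order each $\xi^a$ occurs once in the Dyson series, so it may be treated as a constant Grassmann field. Divide out the factor due to the free band, which is independent of $J$ and $t_0$, and remove the discretization. We obtain a quantity $D_\beta$ with the same positivity and monotonicity, up to a fixed phase.

The quantity $D_\beta$ is the coefficient of $\xi^1\xi^2\xi^3$ in (19), divided by $Z$, with $B=0$, with $\Phi$ inserted, and with $\psi\to\psi+\xi$. The factor $(-1)^{N_b}$ in $\Phi$ makes $\psi$ periodic. It replaces $r_0$ by

$$-2\int_0^2\rho(\epsilon)\frac{\sinh\epsilon\tau}{e^{\beta\epsilon}-1}\,d\epsilon,$$

which obeys the same bounds.

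The recursion (22) therefore holds with the same $K_j$ and $\mu_j$, while $W_j$ and $\mathcal Z_N$ become odd in $K^o$. By (26), first order in the reference model is now accurate to $O(N^28^{-N})$. Taking $\xi$ of size $\beta^{-1/2}$ gives

$$D_\beta=-\tfrac12\alpha\beta+O(\ln^2\beta).\tag{31}$$

For small complex $t_0$, the initial polymer weights are $O(t_0)$ by ordinary perturbation theory at fixed $\lambda$, so (31) holds uniformly there. The lowest Taylor coefficient of $\alpha$ can then be read from that of $D_\beta$. It comes from the $3!$ orderings of the vertices $it_0\xi^af^a$, with two intermediate triplets of energy $2J$:

$$\alpha=\frac{3t_0^3}{4J^2}+O(t_0^4),$$

in agreement with CIT. This fixes the phase and shows that $\alpha>0$ for small $t_0>0$. By (31) and monotonicity in $t_0$, $\alpha$ is real and positive at $t_0=1$. It is non-increasing in $J$ for the same reason. This completes the proof of (3)–(5).

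## VI. CONCLUSION

We have shown that the compactified model has a single low-temperature phase for $0<J<\infty$. Its thermodynamics through order $T^2$ is that of (2) in second order, with a renormalized vertex and one further constant. Rotational invariance permits only one operator of dimension two, which is why both the ratio $8/3$ and the offset $5/3$ are universal. The resulting correction to the Wilson ratio dies away slowly: the leading expression in (5) still exceeds $8/3$ by about 22% at $T=10^{-4}T_*$.

Three questions remain. The compactness argument for (18) gives no uniform control as $J\to0$, so we have not derived the Kondo scale. The restriction $|B|\le T$ excludes the crossover at $B^2\sim T$. Finally, our result concerns the Hamiltonian (1), and we have not proved its equivalence to the original two-channel lattice model.

## APPENDIX A: Estimates for the cut-off model

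*Proof of (12).* The $2n$th power of the norm is at most ${\rm Tr}(e^{-2\tau H_+}e^{-2\tau H_-})^n$. This is a partition function at $\beta=4n\tau$, in which the junction coupling is multiplied by a square wave $s=\pm1$.

Let the coupling act at discrete times of spacing $\varepsilon$, through factors $1+ks\,\sigma^1\sigma^3$ with $k=\tanh(\varepsilon J/2)$. In a single chain, the correlations of $\sigma$ are, up to sign, Pfaffians of the real antisymmetric matrix $g_{ii'}=2\langle{\rm T}f(\tau_i)f(\tau_{i'})\rangle$. Two chains give principal minors of $g$, whose sum is $\det(1+ksg)$.

Let $\pi_\pm$ project on the times with $s=\pm1$, and let $\mathcal S=(1-kg)(1+kg)^{-1}$, an orthogonal matrix. Since $(1+ksg)(1+kg)^{-1}=\pi_++\pi_-\mathcal S$,

$$\left|\frac{\det(1+ksg)}{\det(1+kg)}\right|^2=\det\big(1-\pi_-\mathcal S^T\pi_+\mathcal S\pi_-\big)\le\exp\Big[-\frac18\sum_{\omega,\omega'}|\hat s(\omega-\omega')|^2|\mathcal S(\omega)-\mathcal S(\omega')|^2\Big].$$

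As $\varepsilon\to0$,

$$kg(\omega)\to iJ\Big[\omega+\sum_l\frac{2w_l\,\omega}{\omega^2+\epsilon_l^2}\Big]^{-1}.$$

The bracket is odd in $\omega$ and lies between positive constants for $\lambda/8\le\omega\le1$. Hence $|\mathcal S(\omega)-\mathcal S(\omega')|\gtrsim1$ when $\omega$ and $-\omega'$ both lie in this range.

The square wave has harmonics $\Omega=\pi p/2\tau$, for odd $p$, with $|\hat s|^2=4/\pi^2p^2$. Each harmonic with $\Omega\le1$ has about $np/2$ Matsubara frequencies in $[\Omega/4,3\Omega/4]$. The exponent is therefore at most $-cn\ln\tau+Cn$. Taking roots as $n\to\infty$ proves (12).

*Proof of (16).* The operator $\tilde S$ is a sum of terms $\eta^1\eta^2$, $f^1f^2$, heavy bilinears $b_n^{a\dagger}b_n^b$, and light terms $f^ab_n^b$ with their adjoints. In every case $a\ne b$. The light terms have coefficients $O(\sqrt\lambda)$ and bounded energies.

Light modes below $2E$ contribute $O(\sqrt E)$. For all other modes, (9) reduces the matrix elements to (10), giving

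$$\|P_Ef^ab_n^bP_E\|\lesssim E^\kappa\sqrt{w_n}/\epsilon_n,\qquad\|P_Eb_n^{a\dagger}b_n^bP_E\|\lesssim E^\kappa w_n/\epsilon_n^2 .$$

Summing over modes yields $\|P_E\tilde SP_E\|\lesssim E^\kappa\ln(1/E)$.

A rotation of the ring by a smooth angle $\vartheta(y)$, accompanied by $e^{i\vartheta(0)q}$, changes $H_\lambda$ by

$$j(\vartheta')+O\Big(\sup|\vartheta'|+\int\vartheta'^2\Big).\tag{A1}$$

Following Lieb, Schultz and Mattis [15], add the rotations by $\vartheta$ and $-\vartheta$ and use $H_\lambda\ge0$. This gives $\tilde U^\dagger H_\lambda\tilde U\le2H_\lambda+C/R$. With $E'=R^{-1/2}$, it follows that $\|(1-P_{E'})\tilde UP_E\|\lesssim R^{-1/4}$. Inserting $P_{E'}$ between $\tilde S$ and $\tilde U$ proves (16).

*Proof of (17).* Since $q$ is an integer, $\|(e^{i\theta(-x)q}-1)P_E\|\lesssim RE$ at $|x|=1/E$. It remains to compare $V_R$ with $V_0$. We have

$$\partial_RV_R=V_R\mathcal J_R-\mathcal J_R^\dagger V_R,\qquad\mathcal J_R=\lambda\sum_ke^{-kR+ikx}j_k .$$

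As $\|V_R\|\lesssim R^{-1/2}$, equation (17) follows by integration from

$$\|\mathcal J_RP_E\|\lesssim E\ln(2/ER).\tag{A2}$$

To prove (A2), put $\tilde j_k=j_k+q$. Then $[H_\lambda,\tilde j_k]=-k\tilde j_k+Y'_k$, with $Y'_k=kq+[W,\tilde j_k]$. The last commutator has form factor $u(y)(e^{-iky}-1)$. Thus $\|Y'_kP_E\|\lesssim k$ and $\|(Y'_{k+\lambda}-Y'_k)P_E\|\lesssim\lambda$.

For $k\ge2E$, equation (9) gives $\|j_kP_E\|\lesssim1$ and $\|(j_{k+\lambda}-j_k)P_E\|\lesssim\lambda/k$. The partial sums of $\lambda e^{ikx}$ are $O(E)$, so summation by parts bounds these terms as in (A2).

For $k<2E$, the part that ends above energy $2E$ is $O(E)$, by the second form of (9). For the other part, note that the Hermitian and anti-Hermitian parts of this sum have the form $j(\vartheta')$, with $\sup|\vartheta'|+\int\vartheta'^2\lesssim E$. By (A1) and positivity, $\pm j(\vartheta')\le H_\lambda+CE$. This bounds them by $O(E)$ on the range of $P_{2E}$, and proves (A2).

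## APPENDIX B: The renormalization step

We use the Gram representation of fermionic covariances and a one-dimensional version of the finite-range polymer method [16].

An odd covariance $C$ is realized by the operators $\phi(s)=b(v_s)+b^\dagger(v'_s)$ on an auxiliary Fock space. Here $v_s$ and $v'_s$ are functions of frequency, of modulus $|\hat C(\omega)|^{1/2}$ and with time dependence $e^{i\omega s}$, chosen so that $\langle v_s,v'_{s'}\rangle=C(s-s')$.

These operators anticommute because $C$ is odd. Gaussian integration is a vacuum expectation value, and so does not increase operator norms. Moreover

$$\|\partial^k\phi\|^2\lesssim\int\omega^{2k}|\hat C|\,d\omega,\qquad\|\phi(s)-\phi(0)\|^2\lesssim\int|e^{i\omega s}-1|^2|\hat C|\,d\omega .$$

Let $\delta G$ be $G$ minus its cut-off version, and set

$$C_0=\delta G\;\Theta(\tau/\ell_1),\qquad C_j=\delta G\,[\Theta(\tau/\ell_{j+1})-\Theta(\tau/\ell_j)].$$

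For $j\ge1$ we have $|\partial^kC_j|\lesssim\ell_j^{-1-k}$. The midpoint rule applied to $\omega/(\omega^2+\epsilon^2)$, with the monotonicity of $\rho(\epsilon)$, gives $|\widehat{\delta G}|\lesssim\min(1,\lambda^2/\omega^2)$. The same bound then holds for $\hat C_0$.

On the circle, periodize those $C_j$ whose range is at most $\beta/10$. By (7), the remaining covariance is smooth, with $k$th derivative $O(\beta^{-1-k})$. After extracting the bounded factors $e^{\pm B\tau}$, Fourier series give the same operator bounds.

We can thus choose $h$ so that the sum of all pieces from $j\ge1$ onward obeys the level-$j$ bounds with $h/2$. A field of level $j+1$ does too. We then choose $h_0$ so that level 0 contains any level-1 field plus $\phi_0$.

The step (22) has two parts. Let $\|K\|\le\varepsilon$, with $\varepsilon$ small.

First group the cells into blocks of four, and mark every block met by a polymer. Distinct runs of marked blocks are separated by at least the range of $C_j$. The integral over $\phi_j$ therefore factorizes, and a run $I'$ receives the weight

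$$K'(I')=\mathbb E_j\sum\prod_IK(I,\psi+\phi_j),$$

summed over collections that mark exactly $I'$.

A polymer of $m$ cells meets at most $m/4+2$ blocks. For a run of $m'$ blocks, it follows that

$$\|K'(I')\|\le e^{-3m'}\Big[\exp\Big(4m'\varepsilon\sum_me^{-m}e^{3(m/4+2)}\Big)-1\Big]\lesssim\varepsilon e^{-2m'}.$$

The same bound holds when the whole circle is marked. That term goes into $W_j$.

Second, remove the constants. Write $K'^{(m)}=c_m+K^{\circ(m)}$, where the number $c_m$ is the value at $\psi=0$, and set

$$D(x)=1-x-\sum_mc_mx^{m+1}.$$

The sum over constant polymers in a gap of $g\ge1$ blocks between two $K^\circ$ polymers is the coefficient of $x^g$ in $x/D(x)$.

By Rouché's theorem, $D$ has exactly one zero $1/\mu=1+O(\varepsilon)$ in $|x|\le e^{3/2}$. A contour integral then gives the gap weight

$$\mu^g(y+y_g),\qquad y=1+O(\varepsilon),\qquad|y_g|\lesssim\varepsilon e^{-1.4g}.$$

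If there is no $K^\circ$ polymer, the generating function is $-xD'/D$. On a circle of $n$ blocks, the sum is then $\mu^n[1+O(\varepsilon e^{-1.4n})]$.

Extract the factor $\mu^n$, and regard $y_g$ as a link between neighboring polymers. A maximal linked chain is a new polymer, with weight $y\prod\mu^{-|I'|}K^\circ(I')\prod y_g$.

Chains of total length $m$ have total norm $\lesssim\varepsilon e^{-1.3m}(1+C\varepsilon)^m$, so $\|K_{j+1}\|\lesssim\varepsilon$. Configurations with every gap linked contribute $O(\varepsilon e^{-n})$. They go into $W_j$, together with the correction to $\mu^n$ found above.

All these sums converge uniformly, so they are analytic in $K$. They preserve rotational invariance and the symmetry $\Phi\to-\Phi$, and the new weights vanish at $\psi=0$. Their linear part is (23) with $k=j+1$. This establishes (22).

## References

[1] P. Nozières and A. Blandin, J. Phys. (Paris) **41**, 193 (1980).

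[2] P. Coleman, L. Ioffe and A. M. Tsvelik, cond-mat/9504006; Phys. Rev. B **52**, 6611 (1995).

[3] N. Andrei and C. Destri, Phys. Rev. Lett. **52**, 364 (1984); A. M. Tsvelick and P. B. Wiegmann, Z. Phys. B **54**, 201 (1984); G. Zaránd, T. Costi, A. Jerez and N. Andrei, cond-mat/0110204; A. Zhakenov, P. Kattel, A. Gleis and N. Andrei, arXiv:2608.12453.

[4] I. Affleck and A. W. W. Ludwig, Nucl. Phys. B **360**, 641 (1991).

[5] V. J. Emery and S. Kivelson, Phys. Rev. B **46**, 10812 (1992); A. M. Sengupta and A. Georges, Phys. Rev. B **49**, 10020 (1994).

[6] R. Bulla, A. C. Hewson and G.-M. Zhang, cond-mat/9704024.

[7] A. Ljepoja, N. Shah and C. J. Bolech, arXiv:2308.03590.

[8] G. Benfatto, G. Gallavotti and I. Jauslin, J. Stat. Phys. **161**, 1203 (2015).

[9] H. Duminil-Copin, C. Garban and V. Tassion, arXiv:2011.04644.

[10] A. M. Tsvelik, arXiv:1211.3481, building on N. Crampé and A. Trombettoni, Nucl. Phys. B **871**, 526 (2013).

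[11] G. Grimmett, *The Random-Cluster Model* (Springer, 2006), Chapter 3. For cluster weight at least 1, the measure is stochastically increasing in each edge parameter.

[12] P. W. Anderson, Phys. Rev. Lett. **18**, 1049 (1967).

[13] J. von Delft and H. Schoeller, Ann. Phys. (Leipzig) **7**, 225 (1998).

[14] V. Bach, J. Fröhlich and I. M. Sigal, Adv. Math. **137**, 299 (1998); C. Gérard, Ann. Henri Poincaré **1**, 443 (2000).

[15] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961).

[16] K. Gawędzki and A. Kupiainen, Commun. Math. Phys. **102**, 1 (1985); D. C. Brydges, *Lectures on the Renormalisation Group*, IAS/Park City Mathematics Series **16** (2009).
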